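\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Free Boundary Condition in Boundary/Fractional Combustion]
{A Short Proof of the Free Boundary Condition in Boundary/Fractional
Combustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

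\begin{abstract}
Petrosyan, Shi and Sire showed that singular limits of a boundary
combustion problem are asymptotic to a half-plane solution at
nondegenerate free boundary points with a measure-theoretic normal. We
give a short, self-contained proof, which includes the uniform H\"older
estimate and classifies the blowups by the fact that a bounded convex
function on the line is constant. We also correct the explicit constant
in their statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq2$, $s\in(0,1)$ and $a=1-2s$, and write
$x=(x',y)\in\R^{n-1}\times\R$. We are concerned with the limit as
$\epsilon\to0$ of nonnegative solutions of
\begin{equation}\label{eq:P}\tag{$P_\epsilon$}
\begin{aligned}
\L_su_\epsilon:=\div(|y|^a\nabla u_\epsilon)&=0
 &&\text{in }B_1\cap\{y>0\},\\
\lim_{y\to0+}y^a\partial_yu_\epsilon&=\beta_\epsilon(u_\epsilon)
 &&\text{on }B_1\cap\{y=0\}.
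\end{aligned}
\end{equation}
Here $\beta_\epsilon(t)=\epsilon^{-1}\beta(t/\epsilon)$, where $\beta$
is Lipschitz, positive on $(0,1)$ and zero elsewhere, with
$\int\beta=M$. By the extension theorem of \cite{CS}, this is a local
form of the equation $(-\Delta_{x'})^su=-\beta_\epsilon(u)$, up to a
normalizing factor.

The formal limit of \eqref{eq:P} is the thin one-phase problem, with
energy
\[
\int_{B_1\cap\{y>0\}}y^a|\nabla u|^2
+2M\,|\{u(\cdot,0)>0\}|.
\]
Its minimizers were studied in \cite{CRS}, and its flat free boundaries
in \cite{DR,DSS}. Limits of arbitrary solutions need not be minimizers,
so their free boundary condition has to be derived by other means. For
$\Delta u=\beta_\epsilon(u)$ see \cite{BCN,CLW1,CLW2}. For
\eqref{eq:P} it is the main theorem of Petrosyan, Shi and Sire
\cite[Theorem~4.1]{PSS}. We refer throughout to the arXiv version of
their paper.

The only proofs of this theorem that we know are the two given in
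\cite{PSS}. Both establish a monotonicity formula for \eqref{eq:P},
pass it to the limit, and deduce that blowups are homogeneous. The
first then identifies the blowup by an expansion of subsolutions at the
edge of a slit, which rests on the boundary Harnack principle. The
second uses an inductive dimension reduction and an eigenvalue problem
on the sphere.

We proceed in a different order. We first determine the potential term
of the blowup $U$, which turns out to be constant on each side of an
$(n-2)$-plane. Dilations about \emph{any} point $z$ of that plane
preserve such a term. As a result, the bounded function
$r^{-n}\int_{\partial B_r(z)}|y|^aU^2$ is convex in $\log r$, and hence
constant. This makes $U$ homogeneous about all these points at once, so
it depends on two variables, and the maximum principle identifies it.
The convexity comes from the computation of Weiss \cite{W} (see
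\cite{AP,A} for thin problems), which we need only for $U$ and only
with no potential term. We use no monotonicity formula for $u_\epsilon$
or its limit, no boundary Harnack principle, no induction on dimension
and no spectral theory.

\subsection*{Results and outline}
\begin{enumerate}[$\bullet$]
\item \S\ref{s:holder} contains the uniform $C^{0,s}$ estimate
(Theorem~\ref{thm:holder}). As in \cite{DPS,PSS}, a bound in the
reaction layer is propagated by a Hopf lemma. We obtain the former by
comparison with $|y|^{2s}$, in place of a point selection and
compactness argument, and the latter from an explicit barrier.

\item \S\ref{s:limit} gives the strong convergence of both terms of the
energy (Lemma~\ref{lem:limit}). For the potential term, the proof of
\cite[Lemma~3.2]{PSS} infers this from boundedness and weak-$*$
convergence, which do not suffice. We supply the step by the argument of
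Allard's strong constancy lemma \cite{All}; see also \cite{DDG}.

\item \S\ref{s:main} proves the main result, Theorem~\ref{thm:main}. Its
hypotheses and conclusions are those of \cite[Theorem~4.1]{PSS}, except
that the constant printed there has to be corrected
(Remark~\ref{rem:constant}). Realizing a blowup as a limit solution,
and finding its slope from a domain variation, are ideas taken from
\cite{CLW1,CLW2,PSS}.
\end{enumerate}

\subsection*{Notation and preliminaries}
\begin{enumerate}[$\bullet$]
\item We identify $\R^{n-1}$ with the \emph{thin space} $\{y=0\}$, and
$\H$ is the Lebesgue measure on it. Primes refer to the thin space, as
in $B_r'$, $\nabla'$ and $\div'\psi=\sum_{i<n}\partial_i\psi_i$. We set
$A=\max\beta$, $\B(t)=\int_0^t\beta$ and
$\B_\epsilon(t)=\B(t/\epsilon)$.

\item \emph{Solutions.} For $v\in W^{1,2}_\loc(\Omega,|y|^a)$, the
equation $\L_sv=2f\H$ means
\[
\int|y|^a\nabla v\cdot\nabla\phi\,dx+2\int f\phi\,dx'=0
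\quad\text{for all }\phi\in C_c^\infty(\Omega).
\]
If $f=0$ we call $v$ \emph{$\L_s$-harmonic}. A \emph{solution} of
\eqref{eq:P} in a ball centered on the thin space is a locally bounded
$u\geq0$, even in $y$, with $\L_su=2\beta_\epsilon(u)\H$. For
$z\in\R^{n-1}$, the function $\lambda^{-s}u(z+\lambda x)$ then solves
$(P_{\epsilon/\lambda^s})$.

\item \emph{Linear theory.} We use the following standard facts.
\begin{enumerate}[(L1)]
\item The Dirichlet problem for $\L_s$ is solvable, the maximum
principle holds, and $\L_s$-harmonic functions are continuous.
Nonnegative ones satisfy $\sup_Kh\leq C\inf_Kh$ on each compact subset
$K$ of a connected domain \cite{FKS}.
\item If $h$ is even and $\L_s$-harmonic in $B_r$, then
$|\nabla h|\leq Cr^{-1}\osc_{B_r}h$ in $B_{r/2}$ \cite{STV}.
\item The operators $\partial_i\partial_k(1-\Delta')^{-1}$ on
$\R^{n-1}$ are of weak type $(1,1)$, by the Mikhlin--H\"ormander
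theorem \cite[Theorem~6.2.7]{G}.
\end{enumerate}

\item \emph{The half-plane solution.} With
$(t,y)=(\rho\cos\theta,\rho\sin\theta)$, let
\[
p(t,y)=\Big(\frac{\rho+t}2\Big)^s=\rho^s\cos^{2s}(\theta/2),
\qquad|\theta|\leq\pi.
\]
Off the slit $\{t\leq0,\,y=0\}$ this function is smooth, and
differentiation gives
\begin{equation}\label{eq:p}
\L_sp=0,\qquad p_t=p_\rho=\frac{sp}\rho,\qquad
|\nabla p|^2=\frac{s^2}\rho\Big(\frac{\rho+t}2\Big)^{2s-1}.
\end{equation}
Consequently $Q(x)=\sum_{i<n}\big(p(x_i,y)+p(-x_i,y)\big)$ is
$\L_s$-harmonic in $\{y>0\}$, homogeneous of degree $s$, and comparable
to $|x|^s$.
\end{enumerate}

\section{Uniform H\"older regularity}\label{s:holder}

The compactness of the blowups will come from the following estimate,
which is \cite[Theorem~2.1]{PSS}.

\begin{theorem}[Uniform estimate]\label{thm:holder}
If $u$ solves \eqref{eq:P} in $B_1$ for some $\epsilon>0$ and
$u\leq L$, then $\|u\|_{C^{0,s}(K)}\leq C(n,s,A,L,K)$ for every
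$K\Subset B_1$.
\end{theorem}

The proof rests on two linear lemmas.

\begin{lemma}[Bounded flux]\label{lem:flux}
Let $v\in W^{1,2}(B_2,|y|^a)$ be bounded, even and nonnegative, with
$\L_sv=2f\H$ and $0\leq f\leq A$. Then $v$ is continuous, and
\[
|v(x)-v(0)|\leq C(n,s)\,(v(0)+A)\,|x|^s\quad\text{for }|x|\leq1.
\]
\end{lemma}

\begin{proof}
For $r\leq2$ let $h_r$ be the $\L_s$-harmonic function in $B_r$ with the
boundary values of $v$. It is even. Since $\L_s|y|^{2s}=4s\H$, the
maximum principle gives
\begin{equation}\label{eq:replace}
0\leq h_r-v\leq\frac A{2s}\big(r^{2s}-|y|^{2s}\big)\quad\text{in }B_r.
\end{equation}
Let $\omega(r)$ be the essential oscillation of $v$ in $B_r$. By
\eqref{eq:replace} and (L2),
$\omega(\tau r)\leq C\tau\omega(r)+CAr^{2s}$ for $\tau\leq1/2$. Fixing
$\tau$ with $C\tau\leq\tau^s/2$ and iterating, we get
$\omega(r)\leq C(\omega(1)+A)r^s$ for $r\leq1$. The same argument at
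the other thin points shows that $v$ is continuous. Finally,
$\omega(1)\leq\sup_{B_1}h_2\leq Ch_2(0)\leq C(v(0)+A)$ by
\eqref{eq:replace} and (L1).
\end{proof}

The barrier in the next lemma is a simple variant of those in
\cite{DR,DSS}.

\begin{lemma}[Hopf estimate]\label{lem:hopf}
Let $S=\{|x'|\geq1,\,y=0\}$, and let $v\in C(B_2)$ be nonnegative and
$\L_s$-harmonic in $B_2\setminus S$. Then
\[
v(x',0)\geq c(n,s)\,v(0)\,(1-|x'|)^s\quad\text{for }|x'|<1.
\]
\end{lemma}

\begin{proof}
Put $t=1-|x'|$, $\delta=s/(4n)$ and $V=(t+\delta)p(t,y)$. In
$N=\{|t|<\delta,\,|y|<\delta\}\setminus S$ we have $|x'|\geq1/2$ and
$\rho\leq2\delta$, so \eqref{eq:p} gives
\[
\L_sV=|y|^a\,\frac p\rho
\Big(2s-\frac{n-2}{|x'|}\big(\rho+s(t+\delta)\big)\Big)\geq0.
\]
On $\partial N$ we have $V\leq1$, and $V=0$ outside
$K=\partial N\cap(\{t=\delta\}\cup\{|y|=\delta\})$. The set
$K\cup\overline{B'_{1-\delta}}$ is compact in $B_2\setminus S$, so
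$v\geq cv(0)$ on it by (L1). Hence $v\geq cv(0)V$ in $N$, and
$V\geq\delta t^s$ for $y=0$, $0<t<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Away from the thin space the estimate is classical. By covering and
rescaling, it suffices to bound $[u]_{C^{0,s}(B_{1/8})}$ when $u\leq L$
is a solution in $B_6$. For $z\in B_2'$ let $d(z)\in[0,\infty]$ be the
distance from $z$ to $\{u\leq\epsilon\}\cap B_6'$, and set
\[
\ell=\epsilon^{1/s},\qquad R(z)=\min\{1,\max\{\ell,d(z)\}\}.
\]

\step{Step 1: $u(z)\leq CR(z)^s$ for $z\in B_2'$.}
We may assume $R(z)<1$. Let $\bar z$ be a point realizing $d=d(z)$.
Lemma~\ref{lem:flux}, applied to $u(\bar z+\ell x)/\epsilon$, gives
$u\leq C\ell^s$ in $\overline{B_\ell(\bar z)}$. This settles the case
$d\leq\ell$. If $d>\ell$, apply Lemma~\ref{lem:hopf} to $u(z+d\,x)$. At
the point of the segment $[z,\bar z]$ at distance $\ell$ from $\bar z$,
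it yields $c\,u(z)(\ell/d)^s\leq C\ell^s$, as required.

\step{Step 2: for $z\in B_1'$ and $x\in\R^{n-1}$ with $|x-z|\leq1$,}
\begin{equation}\label{eq:point}
|u(x)-u(z)|\leq C|x-z|^s.
\end{equation}
Write $R=R(z)$. In $B'_R(z)$ we have $\beta_\epsilon(u)\leq AR^{-s}$,
because either $R\leq d(z)$ and the left side vanishes, or $R\leq\ell$.
Lemma~\ref{lem:flux}, applied to $(R/2)^{-s}u(z+Rx/2)$, and Step~1 give
\eqref{eq:point} for $|x-z|\leq R/2$. For the remaining $x$ we have
$R(x)\leq R+|x-z|\leq3|x-z|$, and Step~1 bounds both $u(x)$ and $u(z)$
by $C|x-z|^s$.

\step{Step 3: conclusion.}
By Step~2, $|u-u(z)|\leq CQ(\cdot-z)$ on the boundary of the half-ball
$B_1(z)\cap\{y>0\}$. The maximum principle extends this bound, and with
it \eqref{eq:point}, to the half-ball. The interior gradient estimate in
$B_{y/2}(x)$ now gives $|\nabla u(x)|\leq Cy^{s-1}$ for $|x'|<1$ and
$0<y<1/2$. Given $x,\tilde x\in B_{1/8}\cap\{y\geq0\}$ at distance $r$,
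we integrate along the polygon with vertices $x$, $x+re_n$,
$\tilde x+re_n$, $\tilde x$ and obtain $|u(x)-u(\tilde x)|\leq Cr^s$.
As $u$ is even, this completes the proof.
\end{proof}

\section{The limit as $\epsilon\to0$}\label{s:limit}

\subsection{Domain variations}
We call $\psi\in C_c^\infty(\Omega;\R^n)$ \emph{admissible} if
$\psi_n=0$ on the thin space, so that $|\psi_n|\leq C|y|$. For such
$\psi$ put
\[
E(v;\psi)=\int\Big(\tfrac12|\nabla v|^2\div(|y|^a\psi)
-|y|^a\nabla v\cdot D\psi\,\nabla v\Big)dx.
\]
This is a continuous quadratic form on $W^{1,2}_\loc(\Omega,|y|^a)$. In
the following standard identity, $v$ need not be even or nonnegative.

\begin{lemma}[Stationarity]\label{lem:variation}
Let $\L_sv=2G'(v)\H$ in $\Omega$, with $G'$ bounded and Lipschitz. Then
$E(v;\psi)+2\int G(v)\div'\psi\,dx'=0$ for every admissible $\psi$.
\end{lemma}

\begin{proof}
We check that $\psi\cdot\nabla v$ may be used as a test function. A
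difference quotient $w$ of $v$ in a thin direction solves
$\L_sw=2qw\H$ with $|q|\leq\operatorname{Lip}G'$. Testing with
$\eta^2w$ for a cutoff $\eta$, and absorbing the thin term by the trace
inequality
$\int\phi^2dx'\leq\int|y|^a(\tau|\nabla\phi|^2+C_\tau\phi^2)$, we find
that $\nabla'v\in W^{1,2}_\loc(\Omega,|y|^a)$. Off the thin space,
$yv_{yy}=-av_y-y\Delta'v$. Thus $\psi_nv_y$ has finite energy on each
side, and its trace is zero because
$\int|y|^{a-2}(\psi_nv_y)^2<\infty$.

Now test the equation with $\psi\cdot\nabla v$, and integrate by parts
in the terms $|y|^a\psi\cdot\nabla|\nabla v|^2/2$ and
$\psi'\cdot\nabla'G(v)$. For the first we work in $\{|y|>\tau\}$. The
boundary term is at most
$C\tau\int_{\{|y|=\tau\}\cap\operatorname{supp}\psi}|y|^a|\nabla v|^2$,
which tends to zero along a sequence $\tau\to0$.
\end{proof}

\subsection{Limit pairs}
We say that $(u,\chi)$ is a \emph{limit pair} in $B_R$ if there are
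$\epsilon_j\to0$ and solutions $u_j$ of $(P_{\epsilon_j})$ in $B_R$ with
\[
u_j\to u\ \text{ locally uniformly},\qquad
b_j:=\B_{\epsilon_j}(u_j)\overset*\rightharpoonup\chi
\ \text{ in }L^\infty(B_R').
\]
This covers the limit solution pairs of \cite{PSS}. By
Theorem~\ref{thm:holder}, $u\in C^{0,s}_\loc(B_R)$, and every bounded
sequence of solutions with $\epsilon_j\to0$ has a subsequence that
defines a limit pair. By uniform convergence, $u$ is $\L_s$-harmonic in
$\{y\neq0\}$, and $\chi=M$ a.e.\ in $\{u(\cdot,0)>0\}$.

\begin{lemma}[Strong convergence]\label{lem:limit}
Let $(u,\chi)$ be a limit pair in $B_R$.
\begin{enumerate}[\upshape(i)]
\item We have $u_j\to u$ in $W^{1,2}_\loc(B_R,|y|^a)$. For all
$\phi\in C_c^\infty(B_R)$ and all admissible $\psi$,
\begin{gather}
\int|y|^a\nabla u\cdot\nabla(\phi u)=0,\label{eq:outer}\\
E(u;\psi)+2\int\chi\div'\psi\,dx'=0.\label{eq:inner}
\end{gather}
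\item We have $b_j\to\chi$ in $L^1_\loc(B_R')$, and $\chi\in\{0,M\}$
a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\leq\eta\in C_c^\infty(B_R)$ be even in $y$, so that
$|\L_s\eta|\leq C|y|^a$.

(i) The measures $\mu_j=2\beta_{\epsilon_j}(u_j)\H$ satisfy
$\int\eta\,d\mu_j=\int u_j\L_s\eta\leq C$. Hence, for $w=u_j-u_k$,
\[
\int\eta|y|^a|\nabla w|^2
=\frac12\int w^2\L_s\eta-\int\eta w\,d(\mu_j-\mu_k)\to0
\quad\text{as }j,k\to\infty.
\]
To get \eqref{eq:outer}, test the equation of $u_j$ with $\phi u_j$ and
use $0\leq u_j\mu_j\leq\epsilon_j\mu_j$. To get \eqref{eq:inner}, pass
to the limit in Lemma~\ref{lem:variation}.

(ii) Let $T(v)=|y|^a(\frac12|\nabla v|^2I-\nabla v\otimes\nabla v)$. By
(i), $T^j:=T(u_j)-T(u)\to0$ in $L^1_\loc$. Subtract \eqref{eq:inner}
from the corresponding identity for $u_j$, with
$\psi=\eta(x)\zeta(x')e_i$, where $i<n$ and $\zeta$ is any smooth
function. For $f^j=2\eta(\cdot,0)(b_j-\chi)$, the result reads
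\[
\partial_if^j=g^j_i-\sum_{k<n}\partial_kX^j_{ik}
\quad\text{in }\mathcal D'(\R^{n-1}),
\]
where
\[
X^j_{ik}=\int\eta T^j_{ik}\,dy,\qquad
g^j_i=2(b_j-\chi)\partial_i\eta(\cdot,0)
+\sum_{k\leq n}\int T^j_{ik}\partial_k\eta\,dy.
\]
In $L^1(\R^{n-1})$ we have $X^j\to0$, while $f^j$ and $g^j$ are
bounded. If $J\in W^{1,1}(\R^{n-1})$ is the kernel of
$(1-\Delta')^{-1}$, then
\[
f^j=\Big(J*f^j-\sum_{i<n}\partial_iJ*g^j_i\Big)
+\sum_{i,k<n}\partial_i\partial_k(1-\Delta')^{-1}X^j_{ik}.
\]
The expression in parentheses is precompact in $L^1_\loc$, since it
consists of convolutions of bounded sequences in $L^1$ with fixed $L^1$
functions. The last sum tends to zero in measure by (L3). (It is an
$L^1$ function, and the weak-type bound for it follows by mollifying
the identity.) Thus each subsequence of $f^j$ has a further subsequence
converging a.e. As $f^j$ is uniformly bounded and tends to zero
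weakly-$*$, we conclude that $f^j\to0$ in $L^1$.

Finally, $\beta>0$ on $(0,1)$, so for each $\tau>0$ there is $C_\tau$
with $\B(M-\B)\leq\tau+C_\tau\beta$. Therefore
\[
\int\eta\,b_j(M-b_j)\,dx'\leq C\tau+C_\tau\epsilon_j\int\eta\,d\mu_j.
\]
Letting $j\to\infty$ and then $\tau\to0$ gives $\chi(M-\chi)=0$ a.e.
\end{proof}

\section{Asymptotics at regular free boundary points}\label{s:main}

For a limit pair $(u,\chi)$ in $B_1$, the free boundary is
$\F_u=\partial\{u(\cdot,0)>0\}\cap B_1'$, and the Weiss energy at $x_0$
is
\[
\Psi^{x_0}(u,\chi,r)=\frac1{r^{n-1}}\int_{B_r(x_0)}|y|^a|\nabla u|^2
-\frac s{r^n}\int_{\partial B_r(x_0)}|y|^au^2
+\frac4{r^{n-1}}\int_{B'_r(x_0)}\chi.
\]

\begin{theorem}[Free boundary condition]\label{thm:main}
Let $(u,\chi)$ be a limit pair in $B_1$ and let $x_0\in\F_u$. Suppose
that
\begin{enumerate}[\upshape(i)]
\item there is a unit vector $\nu\in\R^{n-1}$ with
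\[
\lim_{r\to0}\frac1{r^{n-1}}\int_{B'_r(x_0)}
\big|\mathbf 1_{\{u>0\}}-\mathbf 1_{\{(x'-x_0)\cdot\nu>0\}}\big|\,dx'=0;
\]
\item $r^{1-n}\int_{B'_r(x_0)}u\,dx'\geq c\,r^s$ for some $c>0$ and all
small $r$.
\end{enumerate}
Then
\[
u(x)=\sqrt{\frac{2M}{c_0(s)}}\;p\big((x'-x_0)\cdot\nu,\,y\big)
+o(|x-x_0|^s),\qquad c_0(s)=\frac{2^{1-2s}\pi s^2}{\sin\pi s},
\]
and $\lim_{r\to0}\Psi^{x_0}(u,\chi,r)=2M|B_1'|$.
\end{theorem}

\begin{remark}\label{rem:constant}
In place of our $c_0(s)$, the statement in \cite{PSS} has
\[
s^22^{-1-2s}\sqrt\pi\,(7+4s(s-2))\,\Gamma(1-s)/\Gamma(\tfrac72-s).
\]
At $s=1/2$ this is $\pi/8$, whereas $c_0(1/2)=\pi/4$. One source of the
discrepancy is in the proof of \cite[Proposition~4.3]{PSS}, where the
integral of $|y|^a(\psi\cdot\nabla u)u_\rho$ over $\{\rho=\delta\}$ is
discarded although it is of order one. Our value agrees with two
independent computations. For $s=1/2$, the explicit solutions of
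\cite{CMS} give the coefficient $2\sqrt{2M/\pi}$. For all $s$, the
condition derived in \cite{FR} for critical points with smooth free
boundary gives $c_0(s)=\Gamma(1+s)^2/d_s$, where
$d_s=2^{2s-1}\Gamma(s)/\Gamma(1-s)$ is the extension constant.
\end{remark}

The theorem will follow from a classification of the possible blowups.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $(U,\chi)$ be a limit pair in every ball $B_R$, with
$[U]_{C^{0,s}(\R^n)}<\infty$. On the thin space, suppose that $U=0$ in
$\{x_1\leq0\}$ and $\chi=M$ a.e.\ in $\{x_1>0\}$. Then, for some
$m\in\{0,M\}$,
\[
U(x)=\sqrt{\frac{2(M-m)}{c_0(s)}}\;p(x_1,y),\qquad
\Psi^0(U,\chi,1)=2(M+m)|B_1'|.
\]
\end{proposition}

\begin{proof}
Write $x=(x_1,x'',y)$ and $Z=\{x_1=y=0\}$. If $n=2$, then $x''$ is
absent and integration over $Z$ means evaluation at the origin.

\step{Step 1: the potential term.}
In the half-space $\{x_1<0\}$ the trace of $U$ vanishes, so the odd
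reflection $\tilde U=(\operatorname{sgn}y)U$ is $\L_s$-harmonic there.
For admissible $\psi$ supported in this half-space,
Lemma~\ref{lem:variation} with $G=0$ gives
$E(U;\psi)=E(\tilde U;\psi)=0$. By \eqref{eq:inner}, $\chi$ equals a
constant $m$ in $\{x_1<0\}$, and $m\in\{0,M\}$ by
Lemma~\ref{lem:limit}(ii). Now \eqref{eq:inner} becomes
\begin{equation}\label{eq:edge}
E(U;\psi)=2(M-m)\int_Z\psi_1\,dx''\quad\text{for all admissible }\psi.
\end{equation}

\step{Step 2: homogeneity.}
The functions
\[
D(r)=r^{1-n}\int_{B_r}|y|^a|\nabla U|^2,\qquad
H(r)=r^{-n}\int_{\partial B_r}|y|^aU^2
\]
are locally absolutely continuous on $(0,\infty)$, and $H$ is bounded
since $U\leq C|x|^s$. Take a radial cutoff $\phi$ in \eqref{eq:outer},
and $\psi=\phi\,x$ in \eqref{eq:edge}. The right side of
\eqref{eq:edge} vanishes, because $x_1=0$ on $Z$. Letting
$\phi\to\mathbf 1_{B_r}$, we obtain for a.e.\ $r$
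\begin{align*}
D&=r^{-n}\int_{\partial B_r}|y|^a\,U\,(x\cdot\nabla U),\\
(n-1-2s)D&=r^{-n}\int_{\partial B_r}|y|^a
\big(r^2|\nabla U|^2-2(x\cdot\nabla U)^2\big).
\end{align*}
The first identity gives $rH'=2(D-sH)$. The second gives
$rD'=-2sD+2r^{-n}\int_{\partial B_r}|y|^a(x\cdot\nabla U)^2$. Combining
them,
\[
\Big(r\frac d{dr}\Big)^2H
=4r^{-n}\int_{\partial B_r}|y|^a(x\cdot\nabla U-sU)^2\geq0.
\]
Thus $H$ is a bounded convex function of $\log r\in\R$, so it is
constant. It follows that $x\cdot\nabla U=sU$. It also follows that
$D=sH$, which gives the stated value of $\Psi^0(U,\chi,1)$.

\step{Step 3: the profile.}
The hypotheses are invariant under translations along $Z$, so Step~2
gives $(x-z)\cdot\nabla U=sU$ for every $z\in Z$. Hence $U$ does not
depend on $x''$, and $U(x',0)=\alpha(x_1)_+^s$ with
$\alpha=U(e_1)\geq0$. The function $w=U-\alpha p(x_1,y)$ is then
homogeneous of degree $s$, $\L_s$-harmonic in $\{y>0\}$, and zero on the
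thin space. If $w\not\equiv0$, then for one choice of sign the
$0$-homogeneous function $\pm w/Q$ attains a positive maximum $\kappa$
in $\{y>0\}$. The strong maximum principle forces $\pm w=\kappa Q$
there, which fails at $e_1$. So $U=\alpha p(x_1,y)$.

\step{Step 4: the constant.}
Use polar coordinates in the $(x_1,y)$-plane. By \eqref{eq:p},
\[
|y|^a\Big(p_tp_\rho-\frac12|\nabla p|^2\cos\theta\Big)
=\frac{s^2}{2\rho}\Big|2\tan\frac\theta2\Big|^{1-2s}.
\]
In \eqref{eq:edge} take $\psi=\phi(\rho)\zeta(x'')e_1$, where $\phi$ and
$\zeta$ are smooth with compact support, $\phi=1$ near $0$, and
$\int_Z\zeta=1$. Since $\int_0^\infty\phi'=-1$, we get
\[
2(M-m)=\alpha^2s^22^{1-2s}\int_0^\pi\tan^{1-2s}\frac\theta2\,d\theta
=\alpha^2c_0(s),
\]
because the last integral equals $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a translation and a rotation, $x_0=0$, $\nu=e_1$, and $(u,\chi)$
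is a limit pair in some ball $B_{2r_0}$. Put
$u_\lambda(x)=\lambda^{-s}u(\lambda x)$ and
$\chi_\lambda(x')=\chi(\lambda x')$, and let $\lambda_k\to0$ be any
sequence. Since $u(0)=0$ and $u\in C^{0,s}(B_{r_0})$, along a
subsequence $u_{\lambda_k}\to U$ locally uniformly, with
$[U]_{C^{0,s}(\R^n)}<\infty$, and
$\chi_{\lambda_k}\overset*\rightharpoonup\chi_0$ on every thin ball.

By Lemma~\ref{lem:limit} we can choose $j=j(k)$ so large that
$\delta_k=\epsilon_j/\lambda_k^s$ and
$v_k(x)=\lambda_k^{-s}u_j(\lambda_kx)$ satisfy
\[
\delta_k+\|v_k-u_{\lambda_k}\|_{L^\infty}
+\|\nabla(v_k-u_{\lambda_k})\|_{L^2(|y|^a)}
+\|\B_{\delta_k}(v_k)-\chi_{\lambda_k}\|_{L^1(\H)}\leq\frac1k,
\]
with the norms taken over $B_{r_0/\lambda_k}$. As $v_k$ solves
$(P_{\delta_k})$, the pair $(U,\chi_0)$ is a limit pair in every ball.
Lemma~\ref{lem:limit}(i), applied to $v_k$, shows that
$\nabla u_{\lambda_k}\to\nabla U$ in $L^2_\loc(|y|^a)$. Hence
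\[
\Psi^0(u,\chi,\lambda_k)=\Psi^0(u_{\lambda_k},\chi_{\lambda_k},1)
\to\Psi^0(U,\chi_0,1).
\]

Hypothesis (i) says that
$\mathbf 1_{\{u_\lambda>0\}}\to\mathbf 1_{\{x_1>0\}}$ in
$L^1_\loc(\R^{n-1})$. On the thin space, therefore, $U=0$ in
$\{x_1\leq0\}$. Also $\chi_0=M$ a.e.\ in $\{x_1>0\}$, because
$\chi_\lambda=M$ a.e.\ in $\{u_\lambda>0\}$. So
Proposition~\ref{prop:rigid} applies. Hypothesis (ii) gives
$\int_{B_1'}U\geq c$, which rules out $m=M$. Thus $m=0$, and the limits
do not depend on the sequence $\lambda_k$. As $\lambda\to0$, we conclude
that $u_\lambda\to\sqrt{2M/c_0(s)}\,p(x_1,y)$ uniformly on
$\overline{B_1}$ and that $\Psi^0(u,\chi,\lambda)\to2M|B_1'|$. These are
the two assertions.
\end{proof}

\begin{remark}
Hypothesis (ii) was used only to rule out $m=M$. Without it, the limit
points as $\lambda\to0$ of the continuous function
$\lambda\mapsto u_\lambda(e_1)$ lie in the two-point set
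$\{0,\sqrt{2M/c_0(s)}\}$. So this function converges, and all blowups
have the same $m$. Under (i) alone, then, either the conclusions of
Theorem~\ref{thm:main} hold, or $u=o(|x-x_0|^s)$ and
$\Psi^{x_0}(u,\chi,r)\to4M|B_1'|$.
\end{remark}

\begin{thebibliography}{CLW2}

\bibitem[All]{All} W.~K. Allard, \emph{An integrality theorem and a
regularity theorem for surfaces whose first variation with respect to a
parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math.
\textbf{44}, Amer. Math. Soc., 1986, 1--28.

\bibitem[A]{A} M.~Allen, \emph{Separation of a lower dimensional free
boundary in a two-phase problem}, Math. Res. Lett. \textbf{19} (2012),
1055--1074.

\bibitem[AP]{AP} M.~Allen and A.~Petrosyan, \emph{A two-phase problem
with a lower-dimensional free boundary}, Interfaces Free Bound.
\textbf{14} (2012), 307--342.

\bibitem[BCN]{BCN} H.~Berestycki, L.~A. Caffarelli and L.~Nirenberg,
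\emph{Uniform estimates for regularization of free boundary problems},
Analysis and partial differential equations, Dekker, 1990, 567--619.

\bibitem[CLW1]{CLW1} L.~A. Caffarelli, C.~Lederman and N.~Wolanski,
\emph{Uniform estimates and limits for a two phase parabolic singular
perturbation problem}, Indiana Univ. Math. J. \textbf{46} (1997),
453--489.

\bibitem[CLW2]{CLW2} L.~A. Caffarelli, C.~Lederman and N.~Wolanski,
\emph{Pointwise and viscosity solutions for the limit of a two phase
parabolic singular perturbation problem}, Indiana Univ. Math. J.
\textbf{46} (1997), 719--740.

\bibitem[CMS]{CMS} L.~Caffarelli, A.~Mellet and Y.~Sire,
\emph{Traveling waves for a boundary reaction-diffusion equation}, Adv.
Math. \textbf{230} (2012); arXiv:1101.4381.

\bibitem[CRS]{CRS} L.~A. Caffarelli, J.-M. Roquejoffre and Y.~Sire,
\emph{Variational problems with free boundaries for the fractional
Laplacian}, J. Eur. Math. Soc. \textbf{12} (2010), 1151--1179.

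\bibitem[CS]{CS} L.~Caffarelli and L.~Silvestre, \emph{An extension
problem related to the fractional Laplacian}, Comm. Partial Differential
Equations \textbf{32} (2007), 1245--1260.

\bibitem[DPS]{DPS} D.~Danielli, A.~Petrosyan and H.~Shahgholian, \emph{A
singular perturbation problem for the $p$-Laplace operator}, Indiana
Univ. Math. J. \textbf{52} (2003), 457--476.

\bibitem[DDG]{DDG} G.~De~Philippis, A.~De~Rosa and F.~Ghiraldin,
\emph{Rectifiability of varifolds with locally bounded first variation
with respect to anisotropic surface energies}, Comm. Pure Appl. Math.
\textbf{71} (2018), 1123--1148.

\bibitem[DR]{DR} D.~De~Silva and J.-M. Roquejoffre, \emph{Regularity in
a one-phase free boundary problem for the fractional Laplacian}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 335--367.

\bibitem[DSS]{DSS} D.~De~Silva, O.~Savin and Y.~Sire, \emph{A one-phase
problem for the fractional Laplacian: regularity of flat free
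boundaries}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014),
111--145.

\bibitem[FKS]{FKS} E.~B. Fabes, C.~E. Kenig and R.~P. Serapioni,
\emph{The local regularity of solutions of degenerate elliptic
equations}, Comm. Partial Differential Equations \textbf{7} (1982),
77--116.

\bibitem[FR]{FR} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Stable cones
in the thin one-phase problem}, Amer. J. Math. \textbf{146} (2024);
arXiv:2009.11626.

\bibitem[G]{G} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed.,
Springer, 2014.

\bibitem[PSS]{PSS} A.~Petrosyan, W.~Shi and Y.~Sire, \emph{Singular
perturbation problem in boundary/fractional combustion},
arXiv:1508.04583 (2015).

\bibitem[STV]{STV} Y.~Sire, S.~Terracini and S.~Vita, \emph{Liouville
type theorems and regularity of solutions to degenerate or singular
problems part I: even solutions}, Comm. Partial Differential Equations
\textbf{46} (2021); arXiv:1904.02143.

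\bibitem[W]{W} G.~S. Weiss, \emph{Partial regularity for a minimum
problem with free boundary}, J. Geom. Anal. \textbf{9} (1999), 317--326.

\end{thebibliography}

\end{document}
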